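\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\cc}{\mathbb C}
\newcommand{\qq}{\mathbb Q}
\newcommand{\zz}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\aff}{\mathbb A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\Spol}{S_{pol}}
\newcommand{\Send}{S_{end}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\wt}{wt}
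\DeclareMathOperator{\Div}{div}

\title[Complete intersection Cox rings]{Complete intersection Cox rings associated with curves with one place at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mondal found finite sets of generators for the Cox rings of the compactifications of $\cc^2$ with polynomial key forms. We determine the relations and show that these rings are complete intersections. The result holds in every characteristic for a larger class of surfaces, which includes surfaces of general type. This class is characterized by a product formula that computes $h^0$ of every divisor from the dual graph at infinity. We also show that in each positive characteristic finite generation fails for the pencil of some wild curve with one place at infinity, and we prove two converse theorems over $\cc$, in which finite generation forces one place at infinity.
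\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field. A polynomial $f\in\kk[x,y]$ of degree $d\ge1$ determines the \emph{pencil at infinity} $V=V(f):=\langle F,H^d\rangle$ on $\pp^2$, where $F$ is the homogenization of $f$ and $H=0$ is the line at infinity. Let $X_V$ be the minimal resolution of its base points. We write $V\in\cV$ if $f$ can be chosen so that each of its irreducible factors defines a curve with one place at infinity, and $V\in\cV_1$ if this $f$ can also be taken irreducible. A surface $X$ is called a \emph{Mori dream surface} if its Cox ring $\cR(X)$ is finitely generated.

Over $\cc$, the cones of curves and of line bundles of these surfaces were studied by Campillo, Piltant and Reguera \cite{CPR1,CPR2}, and finite generation of $\cR(X_V)$ for $V\in\cV_1$ follows from \cite{CPR1,GM1}. Mondal \cite[Theorem 4.5]{Mo} gave finitely many explicit generators of $\cR(X)$ for every $X$ in the class $\Spol$ of normal compactifications of $\cc^2$ with polynomial key forms. This class contains $X_V$ for all $V\in\cV$. Later, Galindo and Monserrat \cite{GM2} gave a criterion for finite generation, in any characteristic, for surfaces defined by one valuation which is non-positive on polynomials. Finite generation has also been proved for blow-ups of sufficiently negative Hirzebruch surfaces \cite{GMM} and for certain blow-ups of $X_V$ with $V\in\cV_1$ \cite{GMMP}. These results concern cones and generators, and they leave the following open.

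\begin{question}\label{question}
What are the relations in $\cR(X)$ for $X\in\Spol$? Which of the assumptions in Mondal's theorem (the affine plane, characteristic zero, one place at infinity) are needed?
\end{question}

We work in the following setting.

\begin{defn}\label{pair}
A \emph{tree pair} $(X,\Gamma)$ consists of a normal projective surface $X$ over $\kk$ and a simple normal crossing divisor $\Gamma=\sum_{v\in I}\Gamma_v$ in the smooth locus of $X$ such that
\begin{enumerate}
\item each $\Gamma_v$ is isomorphic to $\pp^1$, and the dual graph of $\Gamma$ is a tree;
\item the map $\Cl(X)\to\zz^I$, $L\mapsto(L\cdot\Gamma_v)_v$, is injective.
\end{enumerate}
A \emph{curvette} is an irreducible curve $C\not\subseteq\Gamma$ on $X$ with $C\cdot\Gamma=1$.
\end{defn}

Any sequence of blow-ups of $\pp^2$ at infinity gives a tree pair, with $\Gamma=X\setminus\aff^2$. We write $t^L:=\prod_vt_v^{L\cdot\Gamma_v}$, and $\gamma_v$ for the valency of $v$ in the dual graph of $\Gamma$.

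\begin{thm}[follows from Theorems \ref{cox} and \ref{series}]\label{main}
Let $(X,\Gamma)$ be a tree pair whose dual graph has $N\ge2$ vertices and $n$ leaves. The following are equivalent:
\begin{enumerate}
\item[(a)] For each leaf $v$, some curvette meets $\Gamma_v$.
\item[(b)] There is an identity of formal series
\begin{equation}\label{formula}
\prod_{v\in I}\bigl(1-t^{\Gamma_v}\bigr)\cdot\sum_{L\in\Cl(X)}h^0(X,L)\,t^L=\prod_{v\in I}(1-t_v)^{\gamma_v-2}.
\end{equation}
\end{enumerate}
If they hold, then $\cR(X)$ is a complete intersection. It is generated by the equations of the $N$ curves $\Gamma_v$ and of one curvette at each leaf, subject to the $n-2$ relations \eqref{relations}.
\end{thm}

We denote the resulting class of surfaces by $\Send$. Among blow-ups of the complex projective plane at infinity it coincides with $\Spol$ (Proposition \ref{classes}). It follows that the Cox ring of \emph{every} $X\in\Spol$, smooth or not, is a complete intersection (Corollary \ref{pol-ci}). The class $\Send$ also contains K3 surfaces and surfaces of general type (Example \ref{brieskorn}). As a further application, the full global Zariski semigroup of $X_V$ over $\cc$ depends only on the weighted dual graph for every $V\in\cV$ (Theorem \ref{semigroups}). In \cite[Corollary 6.4]{Mo} this is obtained for $\cV_1$, and for $\cV$ only for the Zariski semigroup at infinity.

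Thus the affine plane is not needed. The next two theorems deal with the other assumptions in Question \ref{question}. An irreducible polynomial $g$ with one place at infinity is \emph{tame} if $\gcd(\deg_xg,\deg_yg)\ne0$ in $\kk$, and \emph{wild} otherwise.

\begin{thm}\label{char-p}
Let $\kk$ be any algebraically closed field of characteristic $p>0$.
\begin{enumerate}
\item If all irreducible factors of $f$ have one place at infinity and are tame, then $X_{V(f)}\in\Send$. In particular its Cox ring is a finitely generated complete intersection.
\item There is $V\in\cV_1$ such that $X_V$ is not a Mori dream surface.
\end{enumerate}
\end{thm}

\begin{thm}\label{converse}
Let $f\in\cc[x,y]$ have degree $d\ge1$.
\begin{enumerate}
\item Assume that $f-c$ is irreducible for all $c\in\cc$. Then $X_{V(f)}$ is a Mori dream surface iff $V(f)\in\cV_1$.
\item For arbitrary $f$, choose linear coordinates in which $y^d$ occurs in $f$. Let $n$ be sufficiently large and prime to $d$. Then $X_{V(x^nf)}$ is a Mori dream surface iff every irreducible factor of $f$ has one place at infinity.
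\end{enumerate}
\end{thm}

So the products of polynomials with one place at infinity form the largest set of complex polynomials which is stable under multiplication by linear forms and gives only Mori dream surfaces. We do not classify all individual pencils with $X_V$ Mori dream; see Remark \ref{cubics}.

Theorem \ref{main} is a projective counterpart of the End Curve Theorem of Neumann and Wahl \cite{NW} for complex surface singularities. The notion of end curve and the shape of the relations come from their work, and the use of divisors in place of monomials follows Okuma \cite{Ok}. Local versions of \eqref{formula} appear in \cite{CDG,DGN,Ne}. Those results concern negative definite configurations, whereas our $\Gamma$ is indefinite. Our proof rests on the reciprocity laws for residues of $2$-forms, and uses neither definiteness nor Puiseux series. The example in Theorem \ref{char-p} carries a nef divisor which is not semiample. Over $\overline{\mathbb F}_p$ the first such divisors on smooth surfaces were found by Totaro \cite{To}.

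Section \ref{background} collects the results that we quote. In Section \ref{ends} we prove the basic property of end curves (Theorem \ref{key}) and compare $\Send$ with $\Spol$. Cox rings are computed in Section \ref{coxsec}, and Enriques and Zariski semigroups in Section \ref{semisec}. Theorems \ref{char-p} and \ref{converse} are proved in Section \ref{pencils}. The appendix (Section \ref{appendix}) contains two combinatorial lemmas.

\section{Background}\label{background}

\subsection{Cox rings}
If $\Cl(X)$ is free of finite rank $N$, the Cox ring $\cR(X)=\bigoplus_{L\in\Cl(X)}H^0(X,L)$ is defined by choosing divisors whose classes form a basis. It is a domain of transcendence degree $N+2$ for all surfaces considered here. The next lemma is well known; for its second part compare \cite{Ni}.

\begin{lemma}\label{mds}
Let $X$ be a smooth projective rational surface with $\cR(X)$ finitely generated.
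\begin{enumerate}
\item Every nef divisor on $X$ is semiample.
\item If $F\ne0$ is a nef class with $F^2=0$, then the curves $C$ with $F\cdot C=0$ span $F^\perp\subseteq\Pic(X)_\qq$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix finitely many homogeneous generators. For $P\in X$, the degrees of those not vanishing at $P$ span a closed rational cone. It contains the ample cone, hence the nef cone. So no point is in the stable base locus of a nef divisor, which is (1).

The nef cone is cut out by finitely many curves, namely the components of the divisors of the generators. If $D$ is orthogonal to all curves in $F^\perp$, then $F+\varepsilon D$ is therefore nef for small $|\varepsilon|$. From $(F+\varepsilon D)^2\ge0$ we get $F\cdot D=0$ and $D^2\ge0$. By the Hodge index theorem $D$ is proportional to $F$. This gives (2).
\end{proof}

\subsection{Residues}

\begin{thm}[Parshin \cite{Pa}; see also \cite{Ye}]\label{parshin}
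Let $\omega$ be a rational $2$-form on a smooth projective surface over $\kk$. To each irreducible curve $C$ and each point $P\in C$ is attached a residue $\res_{P,C}\omega\in\kk$ with the following properties, where the sums have finitely many non-zero terms.
\begin{enumerate}
\item If $C$ is not a pole of $\omega$, then $\res_{P,C}\omega=0$. If $C$ is a simple pole and is smooth at $P$, then $\res_{P,C}\omega$ is, up to sign, the residue at $P$ of the Poincar\'e residue of $\omega$ on $C$.
\item For fixed $P$, $\sum_{C\ni P}\res_{P,C}\omega=0$.
\item For fixed $C$, $\sum_{P\in C}\res_{P,C}\omega=0$.
\end{enumerate}
\end{thm}

For a tree pair we apply this on a resolution of $X$ which is an isomorphism near $\Gamma$.

\subsection{The class $\Spol$}
The \emph{semidegree} of a curve at infinity on a normal compactification of $\cc^2$ is the order of pole along it. We use $\Spol$ only through the following facts.

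\begin{thm}[{\cite[Proposition 2.5 and Theorem 3.4]{Mo}}]\label{mondal}\mbox{}
\begin{enumerate}
\item Let $\delta\ne\deg$ be the semidegree of a curve at infinity on a surface in $\Spol$. There is a normal projective compactification $X_\delta$ of $\cc^2$ with exactly two curves at infinity, whose semidegrees are $\deg$ and $\delta$. Some curve in $\cc^2$ has closure in $X_\delta$ disjoint from the first of them.
\item Let $X$ be obtained from $\pp^2_\cc$ by blow-ups at infinity, and let $\Gamma_0$ be the strict transform of the line at infinity. Assume that for each other curve at infinity $\Gamma_v$ there is an effective divisor which meets $\cc^2$, contains neither $\Gamma_0$ nor $\Gamma_v$, has positive degree on $\Gamma_v$, and has degree zero on all other curves at infinity. Then $X\in\Spol$.
\end{enumerate}
\end{thm}

\section{Surfaces admitting systems of end curves}\label{ends}

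Let $(X,\Gamma)$ be a tree pair. By condition (2) of Definition \ref{pair}, every curve on $X$ meets $\Gamma$. Hence an effective divisor $C$ with $C\cdot\Gamma=1$ and with no component in $\Gamma$ is a curvette.

\begin{defn}
A \emph{system of end curves} is a finite family $\{\Gamma_e\}_{e\in J}$ of curvettes through distinct points of $\Gamma$ such that each $\Gamma_v$, $v\in I$, meets at least two other curves $\Gamma_w$, $w\in I\sqcup J$. We write $X\in\Send$ if such a system exists.
\end{defn}

If $|I|\ge2$, this is condition (a) of Theorem \ref{main}. One curvette at each leaf then forms a system, which we call \emph{minimal}.

\begin{notation}\label{setup}
Fix a system of end curves. Let $T$ be the tree on $I\sqcup J$ whose edges are the points \emph{of $\Gamma$} lying on two curves $\Gamma_w$. Its leaves are the elements of $J$. We write $\val(w)$ for the valency in $T$, and call $w$ a \emph{node} if $\val(w)\ge3$. Let $(\epsilon_w)$ be the standard basis of $\zz^{I\sqcup J}$.

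A \emph{branch at $v\in T$} is a connected component $B$ of $T\setminus\{v\}$. Its \emph{first vertex} $u$ is the neighbour of $v$ in $B$. Put
\[
P_B:=\Gamma_u\cap\Gamma_v,\qquad |B|:=\{P_B\}\cup\bigcup_{w\in B\cap I}\Gamma_w,\qquad \Lambda_B:=\zz\epsilon_v\oplus\bigoplus_{w\in B\cap I}\zz\epsilon_w .
\]
The curves $\Gamma_w$ with $w\notin B\cup\{v\}$ are disjoint from $|B|$. For a Weil divisor $E$ not having $\Gamma_v$ as a component, set
\[
\nu_B(E):=(E\cdot\Gamma_v)_{P_B}\,\epsilon_v+\sum_{w\in B\cap I}(E\cdot\Gamma_w)\,\epsilon_w\in\Lambda_B .
\]
Here the first coefficient is a \emph{local} intersection number. A \emph{$B$-divisor} is an integer combination $M$ of the $\Gamma_w$, $w\in B$. The coefficient of $\Gamma_u$ in $M$ is the $\epsilon_v$-coordinate of $\nu_B(M)$.

If $u\in J$, then $B=\{u\}$ and $\nu_B(b\Gamma_u)=b\epsilon_v$. If $u\in I$, let $B_1,\dots,B_m$ be the branches at $u$ not containing $v$, so that $m=\val(u)-1\ge1$. For $B_j$-divisors $M_j$ we have
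\begin{equation}\label{recursion}
\nu_B\Bigl(b\Gamma_u+\sum_jM_j\Bigr)=b\,\nu_B(\Gamma_u)+\sum_j\nu_{B_j}(M_j),\qquad
\Lambda_B=\zz\,\nu_B(\Gamma_u)\oplus\sum_j\Lambda_{B_j}.
\end{equation}
The lattices $\Lambda_{B_j}$ have only the coordinate $\epsilon_u$ in common.
\end{notation}

\begin{lemma}\label{lattice}\mbox{}
\begin{enumerate}
\item Every element of $\Lambda_B$ is $\nu_B(M)$ for some $B$-divisor $M$.
\item For $v\in I$ there is a class $\Gamma_v^*\in\Cl(X)$ of degree $1$ on $\Gamma_v$ and degree $0$ on the other components of $\Gamma$. For any branch $B$ at $v$, it is the class of any $B$-divisor $M$ with $\nu_B(M)=\epsilon_v$. In particular $\Cl(X)\cong\zz^I$.
\item Each $v\in I$ has a branch $B$ such that $\{\Gamma_w\}_{w\in B\cap I}$ is empty or negative definite. For every such $B$, a positive multiple of $\Gamma_v^*$ is the class of an effective $B$-divisor containing an end curve.
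\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) follows from \eqref{recursion} by induction, and (2) follows from (1).

By (2) the $\Gamma_w$, $w\in I$, are numerically independent. If two branches at $v$ failed to be negative definite, we would get two independent orthogonal classes with non-negative squares. This contradicts the Hodge index theorem. Now take $B$ as in (3) and $e\in B\cap J$. By negative definiteness there are rational $c_w\ge0$ such that $M=\Gamma_e+\sum_{w\in B\cap I}c_w\Gamma_w$ has degree zero on each $\Gamma_w$, $w\in B\cap I$. The class of $M$ is $(M\cdot\Gamma_v)\Gamma_v^*$ with $M\cdot\Gamma_v\ge0$, and it is non-zero because $M$ is effective and non-zero.
\end{proof}

The next theorem is the effective version of Lemma \ref{lattice}(1). Its second assertion corresponds to the semigroup condition of \cite{NW}.

\begin{thm}\label{key}
Let $B$ be a branch at $v\in T$.
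\begin{enumerate}
\item Let $E$ be a Weil divisor which is effective in a neighbourhood of $|B|$ and does not have $\Gamma_v$ as a component. Then $\nu_B(E)=\nu_B(M)$ for some effective $B$-divisor $M$.
\item If $v$ is a node, then $\epsilon_v=\nu_B(M)$ for some effective $B$-divisor $M$.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that (1) for $B$ implies (2) for $B$. Let $B',B''$ be two other branches at $v$. By Lemma \ref{lattice}, $\Gamma_v^*$ is the class of a $B'$-divisor $M'$ and of a $B''$-divisor $M''$. Choose a rational function $\varphi$ with $\Div\varphi=M'-M''$. It is regular near $|B|$. Its restriction to $\Gamma_v$ has divisor $P_{B'}-P_{B''}$, so it has degree one. Hence $E=\Div(\varphi-\varphi(P_B))$ satisfies the hypotheses of (1), and $\nu_B(E)=\epsilon_v$.

We now prove (1) by induction on the number of vertices of $B$. We may thus assume (2) for all smaller branches. Let $u$ be the first vertex of $B$, and put
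\[
\kappa_B:=\sum_{w\in B\cap I}(\val(w)-2)\,\epsilon_w .
\]
Call a $B$-divisor \emph{blocked} if every path in $B$ from $u$ to an element of $J$, endpoints included, contains a vertex with negative coefficient. By Lemma \ref{dichotomy}, either (1) holds for $E$, or $\nu_B(E)-\kappa_B=\nu_B(M)$ for a blocked $M$. So the following claim finishes the proof.

\begin{claim}
A $B$-divisor $M$ with $\nu_B(M)=\nu_B(E)-\kappa_B$ is not blocked.
\end{claim}

To prove it, let $\Delta:=\sum_{w\in T}\Gamma_w$. By adjunction, $(K_X+\Delta)\cdot\Gamma_w=\val(w)-2$ for $w\in I$. So $K_X+\Delta-E+M$ has degree zero on $\Gamma_w$ for $w\in B\cap I$, and its class is an integer combination of the $\Gamma_w^*$ with $w\in I\setminus B$. Each such $w$ has a branch disjoint from $B\cup\{v\}$. By Lemma \ref{lattice}(2), the class is therefore represented by a divisor disjoint from $|B|$. This means that there is a rational $2$-form $\omega$ with
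\[
\Div\omega=E-M-\Delta\quad\text{in a neighbourhood of }|B|.
\]
In particular, every pole of $\omega$ which meets $|B|$ is one of the $\Gamma_w$, $w\in B\cup\{v\}$.

The form $\omega$ has a simple pole along $\Gamma_v$. The order at $P_B$ of its Poincar\'e residue is
\[
(E\cdot\Gamma_v)_{P_B}-(M\cdot\Gamma_v)_{P_B}-1=-1 .
\]
Hence $\res_{P_B,\Gamma_v}\omega\ne0$, and Theorem \ref{parshin}(2) gives $\res_{P_B,\Gamma_u}\omega\ne0$. If $u\in I$, then by Theorem \ref{parshin}(3) there is another point $P'\in\Gamma_u$ with $\res_{P',\Gamma_u}\omega\ne0$. By Theorem \ref{parshin}(2), a second curve through $P'$ has non-zero residue at $P'$. That curve is a pole of $\omega$, so it is $\Gamma_{u'}$ for a neighbour $u'\ne v$ of $u$.

Repeating this step, we obtain a path from $u$ to an element of $J$ along which every $\Gamma_w$ is a pole of $\omega$. If $e_w$ and $m_w$ are the coefficients of such a $\Gamma_w$ in $E$ and $M$, then $e_w-m_w-1<0$. Thus $m_w\ge e_w\ge0$ along the whole path, and $M$ is not blocked.
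\end{proof}

Theorem \ref{key} produces new curvettes. The next proposition takes the place of the approximate roots of Abhyankar and Moh \cite{AM}.

\begin{prop}\label{roots}
Let $X\in\Send$, and let $Q$ be a smooth point of $\Gamma$. Assume that an effective divisor $E$ meets $\Gamma$ only at $Q$, and that $m:=E\cdot\Gamma$ is non-zero in $\kk$. Then some curvette passes through $Q$.
\end{prop}

\begin{proof}
Let $Q\in\Gamma_v$, $v\in I$. We may assume that $Q$ is on no end curve. Take distinct branches $B_1,B_2$ at $v$, and a coordinate $\xi$ on $\Gamma_v$ with values $0,1,\infty$ at $Q,P_{B_1},P_{B_2}$. Let $M$ be a $B_2$-divisor with $\nu_{B_2}(M)=\epsilon_v$. Since $E$ has class $m\Gamma_v^*$, there is a function $\varphi$ with $\Div\varphi=E-mM$, and after scaling $\varphi|_{\Gamma_v}=\xi^m$. The function $\varphi-1$ is regular near $|B_1|$. Its restriction to $\Gamma_v$ has a simple zero at $P_{B_1}$, because $m\ne0$ in $\kk$. Theorem \ref{key}(1), applied to $\Div(\varphi-1)$, gives an effective $B_1$-divisor $M_1$ of class $\Gamma_v^*$. By symmetry there is an effective $B_2$-divisor $M_2$ of the same class.

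The divisors $M_1$ and $M_2$ cut out distinct points on $\Gamma_v$. So some member $C$ of their pencil cuts out exactly $Q$. For $w\in I\setminus\{v\}$ we have $C\cdot\Gamma_w=0$, so $\Gamma_w$ is either contained in $C$ or disjoint from it. By induction on the distance from $v$, it is disjoint from $C$. Hence $C$ is a curvette.
\end{proof}

\begin{cor}\label{blowup}
Let $X\in\Send$. Let $Q\in\Gamma$ be a singular point of $\Gamma$, or a point on a curvette, or a point as in Proposition \ref{roots}. Then the blow-up of $X$ at $Q$, with the reduced total transform of $\Gamma$, is in $\Send$.
\end{cor}

\begin{proof}
The blow-up is a tree pair, since a class of degree zero on the exceptional curve is a pullback. After adding a curvette to the system if necessary, $Q$ is an edge of $T$. The strict transforms of the end curves then form a system, whose tree is $T$ with this edge subdivided.
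\end{proof}

\begin{prop}\label{classes}\mbox{}
\begin{enumerate}
\item Let $f_1,\dots,f_s\in\kk[x,y]$ be tame polynomials with one place at infinity. Let $X$ be obtained from $\pp^2$ by successively blowing up points at infinity, each of which lies on two curves at infinity or on the closure of some $\{f_j=0\}$. Then $X\in\Send$.
\item Let $X'\in\Spol$. Let $X$ be obtained from $\pp^2_\cc$ by successively blowing up the centres of the semidegrees of $X'$ until all these centres are curves. Then $X\in\Send$.
\item A surface obtained from $\pp^2_\cc$ by blow-ups at infinity is in $\Spol$ iff it is in $\Send$.
\end{enumerate}
\end{prop}

\begin{proof}
Two non-parallel lines form a system of end curves on $\pp^2$. For (1) and (2) we apply Corollary \ref{blowup} at each step. We only need to consider a centre $Q$ lying on a single curve at infinity $\Gamma_v$ of the current surface $Y$.

(1) If $\Gamma_v$ is the strict transform of the line at infinity, then a line through $Q$ is a curvette. Otherwise let $C\ni Q$ be the closure of $\{f_j=0\}$. It meets the boundary only at $Q$, so it has class $m\Gamma_v^*$. For general $c$ the closures of $\{x=c\}$ and $\{y=c\}$ miss $Q$. Their intersection numbers with $C$ are therefore $\deg_yf_j$ and $\deg_xf_j$. Both are divisible by $m$, so $m\ne0$ in $\kk$.

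(2) Let $Q$ be the centre of $\delta$. Take $X_\delta$ and a curve $C\subset\cc^2$ as in Theorem \ref{mondal}(1). Blow up $Y$ at infinity to get a surface $\tilde Y$ dominating $X_\delta$. Let $\Gamma'$ be the union of the curves at infinity on $\tilde Y$ which are not contracted to $Q$. It is connected, because $Q$ is a smooth point of the boundary of $Y$. It contains the curve with semidegree $\deg$, but not the one with semidegree $\delta$. So its image in $X_\delta$ is exactly the curve with semidegree $\deg$. Hence the closure of $C$ in $\tilde Y$ misses $\Gamma'$, and its closure in $Y$ meets the boundary only at $Q$.

(3) One implication is (2). For the other, let $\Gamma_v\ne\Gamma_0$ be a curve at infinity, and take a branch at $v$ which does not contain $\Gamma_0$. Its curves at infinity are exceptional over $\pp^2$, hence negative definite. Now apply Lemma \ref{lattice}(3) and Theorem \ref{mondal}(2).
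\end{proof}

\begin{example}\label{brieskorn}
Let $a,b,c$ be distinct primes with $1/a+1/b+1/c<1$. Consider
\[
\bar U=\{x^a+y^b+z^c=w^{abc}\}\subset\pp_\cc(bc,ac,ab,1),\qquad U=\bar U\setminus\{w=0\}.
\]
The curve $w=0$ is a $\pp^1$ through the three singular points of $\bar U$, which are cyclic quotient singularities. On the minimal resolution $X$, the boundary $\Gamma=X\setminus U$ is a tree with three arms. The curves $x=0$, $y=0$, $z=0$ are curvettes at the ends of the arms. Since $K_{\bar U}=\cO(abc-ab-bc-ca-1)$, we have $p_g(X)>0$.

The Milnor fibre $U$ is simply connected, and its monodromy has the cyclotomic polynomial of order $abc$ as characteristic polynomial \cite[\S9]{Mi}. So $H^2(U,\qq)$ is an irreducible representation of $\mu_{abc}$. The kernel of $H^2(X,\qq)\to H^2(U,\qq)$ is spanned by the $\Gamma_v$. The image of $\Pic(X)_\qq$ is a subrepresentation, and it is proper since $p_g>0$. Hence the $\Gamma_v$ span $\Pic(X)_\qq$. As $X$ is simply connected, $(X,\Gamma)$ is a tree pair, and $X\in\Send$.

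For $(a,b,c)=(2,3,7)$, $X$ is a K3 surface. For $(5,7,11)$ the canonical map embeds $U$, so $X$ is of general type. By Corollary \ref{blowup}, we stay in $\Send$ if we blow up repeatedly at infinity along any curves in $U$ with one place at infinity.
\end{example}

\section{Cox ring of $X\in\Send$}\label{coxsec}

\begin{notation}
We keep Notation \ref{setup} and put $N:=|I|$, $n:=|J|$. Let $S:=\kk[z_w:w\in T]$, graded by $\deg z_w=[\Gamma_w]$. Its graded pieces are finite dimensional, since an ample divisor is positive on each $\Gamma_w$. Let $\Phi:S\to\cR(X)$ send $z_w$ to an equation of $\Gamma_w$. For effective $M=\sum m_w\Gamma_w$ write $z^M:=\prod z_w^{m_w}$.

Fix $o\in J$, and let $o'\in I$ be its neighbour. The \emph{type} of a monomial is its pair of exponents of $(z_o,z_{o'})$. Types are ordered lexicographically. For a node $v$, let $B_{v,j}$, $0\le j<\val(v)$, be the branches at $v$, with $o\in B_{v,0}$. Using Theorem \ref{key}(2), choose effective $B_{v,j}$-divisors $M_{v,j}$ with $\nu_{B_{v,j}}(M_{v,j})=\epsilon_v$.
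\end{notation}

\begin{thm}\label{cox}\mbox{}
\begin{enumerate}
\item Let $L\in\Cl(X)$. Choose one monomial of degree $L$ of each type that occurs in this degree. Their images form a basis of $H^0(X,L)$. In particular $\Phi$ is surjective.
\item For each node $v$ and $2\le j<\val(v)$ there are $\alpha_{v,j},\beta_{v,j}\in\kk^*$ and $G_{v,j}\in S$ of degree $\Gamma_v^*-[\Gamma_v]$ such that $\ker\Phi$ contains
\begin{equation}\label{relations}
F_{v,j}:=z^{M_{v,j}}-\alpha_{v,j}z^{M_{v,1}}-\beta_{v,j}z^{M_{v,0}}-z_vG_{v,j}.
\end{equation}
\item Any such $n-2$ polynomials generate $\ker\Phi$ and form a regular sequence.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $B:=T\setminus\{o\}$, the only branch at $o$. For $0\ne s\in H^0(X,L)$ write $\Div s=a\Gamma_o+E$ with $\Gamma_o\not\subseteq E$, and put $\mu(s):=(a,(E\cdot\Gamma_o)_{P_B})$. This is the rank two valuation of the flag $P_B\in\Gamma_o$, and its residue field is $\kk$. So any choice of one section for each value of $\mu$ is a basis of $H^0(X,L)$. On the image of a monomial, $\mu$ equals the type.

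Given $s$, Theorem \ref{key}(1) yields an effective $B$-divisor $M$ with $\nu_B(M)=\nu_B(E)$. As $I\subseteq B$, we have $M\sim E$. Thus $z_o^az^M$ has degree $L$ and type $\mu(s)$. This proves (1).

(2) On $\Gamma_v$ the $z^{M_{v,j}}$ restrict to sections of $\cO_{\pp^1}(1)$ vanishing at the distinct points $P_{B_{v,j}}$. So any three of them satisfy a linear relation on $\Gamma_v$ with non-zero coefficients. A section vanishing on $\Gamma_v$ is divisible by $\Phi(z_v)$, and the quotient is in the image of $\Phi$ by (1).

(3) The number of relations is $\sum_{v\in I}(\val(v)-2)=n-2$. Let $\mathfrak a$ be the ideal that they generate.

\begin{claim}\label{binomial}
$F_{v,j}\equiv z^{M_{v,j}}-\alpha_{v,j}z^{M_{v,1}}\pmod{(z_o,z_{o'})}$.
\end{claim}

Indeed, let $z^M$ have degree $\Gamma_v^*$. If $w\in I\setminus\{v\}$ and $M$ contains the curve of a neighbour of $w$, then $M$ contains $\Gamma_w$, because $M\cdot\Gamma_w=0$. Following the path from $v$ to $o'$, we see that $z_{o'}$ divides every monomial of $z_vG_{v,j}$. The divisor $M_{v,0}$ contains the curve of the first vertex of $B_{v,0}$. If $v=o'$, this vertex is $o$. Otherwise it lies on the path to $o'$, so $M_{v,0}$ contains $\Gamma_{o'}$. This proves the claim.

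Now take two monomials $z_o^az^M$ and $z_o^az^{M'}$ of the same degree and type, where $M,M'$ are $B$-divisors. Then $\nu_B(M)=\nu_B(M')$. By Lemma \ref{moves}, one passes from $M$ to $M'$ by repeatedly replacing a summand $M_{v,i}$ by $M_{v,j}$ with $i,j\ge1$. These summands contain neither $\Gamma_o$ nor $\Gamma_{o'}$. By Claim \ref{binomial}, the two monomials are therefore proportional modulo $\mathfrak a$ and monomials of larger type. By descending induction on the type, the monomials chosen in (1) span $(S/\mathfrak a)_L$. Hence $S/\mathfrak a\cong\cR(X)$.

Finally, $\dim S-\dim\cR(X)=(N+n)-(N+2)=n-2$. So the $F_{v,j}$ form a regular sequence.
\end{proof}

\begin{rem}
Assume that the system is minimal and that no component of $\Gamma$ has self-intersection zero. Then no variable has degree $\Gamma_v^*$ with $v$ a node. So \eqref{relations} has no linear terms, and the presentation is minimal.
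\end{rem}

\begin{cor}\label{pol-ci}
The Cox ring of every $X'\in\Spol$ is a complete intersection. More precisely, let $X$ be as in Proposition \ref{classes}(2), and let $K\subseteq I$ index the curves at infinity of $X$ which do not appear on $X'$. Then a presentation of $\cR(X')$ is obtained from that of $\cR(X)$ by setting $z_v=1$ for $v\in K$.
\end{cor}

\begin{proof}
Let $\delta_v$ be the semidegree of $\Gamma_v$. Then $\cR(X)$ is the subring of $\cc[x,y][z_v^{\pm1}:v\in I]$ spanned by the elements $g\prod z_v^{d_v}$ with $\delta_v(g)\le d_v$ for all $v$. The ring $\cR(X')$ has the same description with $I\setminus K$ in place of $I$. So the substitution is a $\Cl(X')$-graded surjection $\cR(X)\to\cR(X')$, and it is injective on each $\Cl(X)$-graded piece.

Modulo the $z_v-1$, $v\in K$, a $\Cl(X')$-homogeneous element is congruent to a $\Cl(X)$-homogeneous one: multiply its terms by suitable powers of these $z_v$. Hence the $z_v-1$ generate the kernel. The number of variables and the dimension both drop by $|K|$, and there are still $n-2$ relations.
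\end{proof}

\begin{thm}\label{series}
A tree pair $(X,\Gamma)$ satisfies \eqref{formula} iff $X\in\Send$. Here the right side of \eqref{formula} is expanded as a power series in the $t_v$.
\end{thm}

\begin{proof}
If $X\in\Send$, the Koszul complex of the $F_{v,j}$ gives
\[
\sum_Lh^0(X,L)\,t^L=\prod_{v\in I}(1-t_v)^{\val(v)-2}\prod_{w\in T}\bigl(1-t^{\Gamma_w}\bigr)^{-1}.
\]
Exactly $\val(v)-\gamma_v$ end curves $\Gamma_e$ meet $\Gamma_v$, and $t^{\Gamma_e}=t_v$ for each of them. This gives \eqref{formula}.

Conversely, assume \eqref{formula}, and let $\gamma_v\le1$. Comparing coefficients of $t_v$, we find a class $L$ with $t^L=t_v$ and
\[
\sum_{K\subseteq I}(-1)^{|K|}\,h^0\Bigl(X,L-\sum_{w\in K}\Gamma_w\Bigr)=2-\gamma_v\ne0 .
\]
If all sections of $L$ vanished on some $\Gamma_w$, the terms for $K$ and $K\cup\{w\}$ would cancel for every $K\not\ni w$. So a general section of $L$ vanishes on no $\Gamma_w$, and its divisor is a curvette meeting $\Gamma_v$. This suffices if $|I|\ge2$. If $|I|=1$, the identity says that $H^0(X,L)\to H^0(\Gamma,\cO(1))$ is onto, so there are curvettes through two distinct points of $\Gamma$.
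\end{proof}

\section{Global Enriques and Zariski semigroups of divisors on $X\in\Send$}\label{semisec}

We use the notions of \cite{CPR1,Mo}. The \emph{Enriques semigroup} $P^{st}(X)$ consists of the classes of effective divisors with no component in $\Gamma$. The \emph{Zariski semigroup} $\tilde P(X)$ consists of the base point free classes, and $\tilde P_\infty(X)$ of the classes with no base point on $\Gamma$. For $K\subseteq T$, let $\Sigma_K\subseteq\Cl(X)$ be the monoid generated by the $[\Gamma_w]$ with $w\notin K$.

\begin{thm}\label{semigroups}
For $X\in\Send$,
\[
P^{st}(X)=\bigcap_{v\in I}\Sigma_{\{v\}},\qquad \tilde P_\infty(X)=\bigcap_{\{v,w\}\text{ an edge of }T}\Sigma_{\{v,w\}} .
\]
These subsets of $\zz^I$ depend only on the intersection matrix of $\Gamma$. If the components of $\Gamma$ generate $\Cl(X)$, for instance if $X\setminus\Gamma\cong\aff^2$, then $\tilde P(X)=\tilde P_\infty(X)$.
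\end{thm}

\begin{proof}
By Theorem \ref{cox}, each $H^0(X,L)$ is spanned by monomials. At the point given by an edge $\{v,w\}$, exactly the variables $z_v$ and $z_w$ vanish. At a point of $\Gamma_v$, $v\in I$, which is not an edge, only $z_v$ vanishes. This gives both formulas. For a minimal system (or two end curves if $|I|=1$), the tree $T$ and the classes $[\Gamma_w]\in\zz^I$ are determined by the intersection matrix.

Let $L=\sum_{v\in I}d_v\Gamma_v$ be in $\tilde P_\infty(X)$. Since every curve meets $\Gamma$, no curve lies in the base locus, so $L$ is nef. By Lemma \ref{lattice}(3), $d_v=L\cdot\Gamma_v^*\ge0$. So $L$ is an effective divisor supported on $\Gamma$, and it has no base point outside $\Gamma$ either.
\end{proof}

\section{The case of $X_V$}\label{pencils}

For $V=V(f)$ the function $f$ is a morphism $X_V\to\pp^1$. A curve on a blow-up of $\pp^2$ is \emph{horizontal} if $f$ is non-constant on it. A horizontal curve is not contracted in $X_V$. Over every point of indeterminacy of $f$ on a blow-up of $\pp^2$ there lies a horizontal curve.

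\begin{proof}[Proof of Theorem \ref{char-p}(1)]
At any stage of the resolution, a point of indeterminacy lies on a pole and on a zero of $f$. The pole is a curve at infinity. The zero is another curve at infinity or the closure of a component of $\{f=0\}$. So Proposition \ref{classes}(1) and Theorem \ref{cox} apply. The same argument covers all $V\in\cV$ in characteristic zero.
\end{proof}

The second assertion of Theorem \ref{char-p} follows from Lemma \ref{mds}(1) and the next result.

\begin{thm}\label{wild}
If $\kk$ has characteristic $p>0$, there is $V\in\cV_1$ such that $X_V$ carries a nef divisor which is not semiample.
\end{thm}

\begin{proof}
Put
\[
e:=p^2,\qquad a:=p+1,\qquad b:=p\,(1+e+\dots+e^{e-1}),\qquad i:=\frac{1+e+\dots+e^{e-2}}{e-1}.
\]
Reducing modulo $e-1$, which is a multiple of $a$, we see that $i$ is an integer and $\gcd(a,b)=1$. Also $p\mid b$ and $p\nmid i$. Give $x,y$ the weights $a,b$, write $\wt$ for the weighted degree, and set
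\[
h:=y^a-x^b,\qquad \eta:=y^p/x^i,\qquad c:=\wt\eta=pb-ia .
\]
Then $c<ab$ and $p\nmid c$.

The weighted homogeneous elements $x^\alpha y^\beta h^n$ with $\alpha\in\zz$, $0\le\beta<a$, $n\ge0$ form a basis of $\kk[x^{\pm1},y]$. Those with $\alpha\ge0$ form a basis of $\kk[x,y]$. By the \emph{terms} of an element we mean its terms in this basis. A term is \emph{positive} if $a\alpha+b\beta>0$.

\begin{claim}\label{frobenius}
For every $q=p^r$, $r\ge0$, the element $\eta^q$ has a positive term with $\alpha<0$.
\end{claim}

Indeed, in base $p$ we have
\[
\frac pa=\sum_{l\ge0}(p-1)\,p^{-2l-1},\qquad \frac ib=\sum_{l\ge1,\ l\not\equiv1\ (\mathrm{mod}\ e)}p^{-2l-1}.
\]
Each digit of $i/b$ is at most the corresponding digit of $p/a$. Infinitely many of them are non-zero, and infinitely many are strictly smaller. So the fractional parts satisfy $0<\{qi/b\}<\{qp/a\}$. Moreover, for $m:=\lfloor qp/a\rfloor$ and $j:=\lfloor qi/b\rfloor$, Lucas' theorem gives $\binom mj\ne0$ in $\kk$. Now $\eta^q=x^{-qi}y^\beta(x^b+h)^m$ with $\beta=a\{qp/a\}$. This has the term $\binom mjx^\alpha y^\beta h^{m-j}$ with $\alpha=-b\{qi/b\}$, which proves the claim.

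Let $Y_0$ be the toric surface obtained from $\pp^2$ by successively blowing up the centre of $\wt$ until it is a curve $E_0$. The closure of $\{h=0\}$ meets the boundary only at the point $O\in E_0$ where $y^a/x^b=1$, and it is transversal there. Let $\sigma$ be a Laurent monomial of weight $-1$. Since $c<ab$, the functions $\sigma$ and $\zeta:=\sigma^{ab}(h-\eta)$ are local coordinates at $O$. Let $Y\to Y_0$ be the blow-up of $O$ and of the next $ab-1$ infinitely near points on $\{\zeta=0\}$, with exceptional curves $E_1,\dots,E_{ab}$. Let $\delta$ be the order of pole along $E_{ab}$. Then $-\delta$ is the monomial valuation with values $1,ab$ on $\sigma,\zeta$. In particular $\delta(h-\eta)=0$.

\begin{claim}\label{constants}
Every $g\in\kk[x,y]$ with $\delta(g)\le0$ is constant.
\end{claim}

We first observe:
\begin{equation}\label{top}
\text{if }R\in\kk[x^{\pm1},y],\ \delta(R)\le0\text{ and }\wt R\le l,\text{ then $R$ has no positive term of weight }l.
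\end{equation}
For $\sigma^lR$ is regular at $O$ and has order at least $l$ along $E_{ab}$. So its restriction to $E_0$ has order at least $l/(ab)$ at $O$. A term $x^\alpha y^\beta h^n$ of weight $l$ contributes a function of order exactly $n$ to this restriction, and distinct terms of weight $l$ have distinct $n$. Hence $nab\ge l$ for all these terms, which is \eqref{top}.

Write $g=\psi(h)+R_1$, where $\psi$ is a polynomial in one variable and all terms of $R_1$ are positive with $\alpha\ge0$. Put $R_2:=\psi(h)-\psi(h-\eta)$. Then $R:=R_1+R_2=g-\psi(h-\eta)$ satisfies $\delta(R)\le0$.

Let $n=qn'\ge1$, with $q$ a power of $p$ and $p\nmid n'$. The leading form of $h^n-(h-\eta)^n$ is $n'h^{n-q}\eta^q$, of weight $q\bigl((n'-1)ab+c\bigr)$. As $p\mid ab$ and $p\nmid c$, this weight determines $q$, and then $n$. So these leading forms do not cancel each other. If $\psi$ is not constant, the leading form of $R_2$ is thus a non-zero multiple of a single $h^{n-q}\eta^q$. By Claim \ref{frobenius} it has a positive term with $\alpha<0$, which no term of $R_1$ can cancel.

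Hence, if $R_1$ and $R_2$ are not both zero, $R$ has a positive term of weight $\max(\wt R_1,\wt R_2)$. This contradicts \eqref{top}. So $R_1=0$ and $\psi$ is constant, which proves the claim.

The boundary of $Y$ has the same intersection matrix as that of the surface constructed with $0$ in place of $\eta$. On the latter surface, $\{h=0\}$ is a curvette meeting $E_{ab}$, and $h$ has order zero along $E_{ab}$ and a pole along every other curve at infinity. Copying the coefficients of this polar divisor, we get an effective divisor $Z$ on $Y$. Its support is the union of the curves at infinity other than $E_{ab}$. It has degree $0$ on these curves and degree $1$ on $E_{ab}$. So $Z$ is nef. By Claim \ref{constants}, $H^0(Y,nZ)=\kk$ for all $n\ge0$. Hence the pullback of $Z$ to any blow-up of $Y$ is nef and not semiample.

It remains to find $V\in\cV_1$ such that $X_V$ dominates $Y$. Let $\pi:Y'\to Y$ be the blow-up of $E_{ab-1}\cap E_{ab}$, with exceptional curve $E$. Put $A:=2\pi^*Z+E'_{ab}$, where $E'_{ab}$ is the strict transform, a $(-2)$-curve. Then $A\cdot E=1$, and $A$ has degree zero on the other curves at infinity. Its support is the whole boundary, so it is positive on all curves meeting $\aff^2$. Thus $A$ is nef and big.

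By Keel's theorem \cite[Theorem 0.2]{Ke}, a nef and big line bundle on a projective surface in characteristic $p$ is semiample if its restriction to the reduced union of the curves of degree zero is semiample. Here that union consists of two disjoint trees of smooth rational curves, on which $A$ is trivial. So there is a birational morphism $\tau:Y'\to\bar Y$ onto a normal projective surface which contracts exactly these two trees, and $nA=\tau^*\bar A$ for some $n\ge1$ and some ample Cartier divisor $\bar A$.

Pick $Q\in E$ on neither tree. The map $E\to\bar E:=\tau(E)$ is birational and bijective, so the kernel of $\Pic\bar E\to\Pic E$ is killed by a power of $p$. For $m$ a large power of $p$, the sheaf $\cO_{\bar E}(m\bar A)$ therefore has a section with divisor $mnQ$. By Serre vanishing this section extends to $\bar Y$. Since $\mathcal I_{\bar E}(m\bar A)$ is globally generated, the extension can be chosen so that its divisor $C$ is smooth at $Q$. Every component of $C$ meets $\bar E$, and so passes through $Q$. Hence $C$ is a reduced irreducible curve with one place at infinity.

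Let $f$ be the equation of $C\cap\aff^2$ and $V:=V(f)\in\cV_1$. On $Y'$ we have $\Div f=C-mnA$, so $f$ is indeterminate at $Q$. Thus some horizontal curve lies over $Q$, and it appears on $X_V$. Each blow-up in $Y'\to\pp^2$ is centred at the image of $Q$, that is, at the centre of this curve. Therefore $X_V$ dominates $Y'$.
\end{proof}

We turn to the converse theorems.

\begin{lemma}\label{count}
Let $f\in\cc[x,y]$ be such that $X_{V(f)}$ is a Mori dream surface. Let $\theta$ be the number of horizontal curves at infinity, and $s_c$ the number of irreducible components of $\{f=c\}\subset\cc^2$. Then $\theta-1\le\sum_{c\in\cc}(s_c-1)$.
\end{lemma}

\begin{proof}
Let $N$ be the Picard number. The fibre over $\infty$ is a combination of the $N-\theta$ non-horizontal curves at infinity. Modulo these curves, the components of $\{f=c\}$ therefore span a space of dimension at most $s_c-1$. Lemma \ref{mds}(2), applied to the class of a fibre, gives $N-1\le N-\theta+\sum_c(s_c-1)$.
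\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
The ``if'' parts hold because the pencils are then in $\cV$. So assume that the surface in question is a Mori dream surface.

(1) By Lemma \ref{count} there is exactly one horizontal curve at infinity. Let $m$ be the degree of $f$ on it. The fibre over $\infty$ has degree $m$ on this curve and degree $0$ on the other curves at infinity. These curves form a basis of the unimodular lattice $\Pic X_V$, so all coefficients of that fibre are divisible by $m$. The fibres are connected, and the fibre over $\infty$ is a tree of smooth rational curves. Being simply connected, it is not a multiple fibre \cite[III.8]{BHPV}. So $m=1$, and a general $\{f=c\}$ has one place at infinity. Hence $V(f)=V(f-c)\in\cV_1$.

(2) Let $\{f=0\}$ have $s$ irreducible components and $r$ places at infinity. Since each component has at least one place, it suffices to show that $r\le s$. Blow up $\pp^2$ over the points at infinity of $\{f=0\}$ until the $r$ places are centred at distinct points. The point at infinity of $\{x=0\}$ is not blown up, so $x$ has a pole along every curve at infinity. For large $n$ the same holds for $g:=x^nf$. Then $g$ is indeterminate at the $r+1$ points at infinity of $\{g=0\}$. So $\theta\ge r+1$ for the pencil $V(g)$.

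For $c\ne0$, view $g-c$ as a polynomial of degree $d$ in $y$ over $\cc[x]$. It is primitive, and its $x$-adic Newton polygon is the single segment from $(0,0)$ to $(d,n)$. As $\gcd(n,d)=1$, it is irreducible. The curve $\{g=0\}$ has $s+1$ components. Lemma \ref{count} now gives $r\le s$.
\end{proof}

\begin{rem}\label{cubics}
For arbitrary pencils at infinity, finite generation cannot be read off from the weighted dual graph. A general cubic polynomial and $xy(x+y)$ give the same graph. The first surface is not a Mori dream surface by Theorem \ref{converse}(1), while the second is in $\Send$.
\end{rem}

\section{Appendix -- two lemmas on branches}\label{appendix}

We use Notation \ref{setup}. The element $\kappa_B$ and blocked divisors are as in the proof of Theorem \ref{key}. Let $B$ be a branch at $v$ with first vertex $u$. We assume:
\begin{itemize}
\item[$(*)$] for each node $w\in B$ and each branch $B'$ at $w$ not containing $v$, an effective $B'$-divisor $M_{w,B'}$ with $\nu_{B'}(M_{w,B'})=\epsilon_w$ is given.
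\end{itemize}
This assumption passes to the branches $B_1,\dots,B_m$ of \eqref{recursion}. Both lemmas are proved by induction on the size of $B$, using only $(*)$, \eqref{recursion} and Lemma \ref{lattice}(1). They adapt the classical gluing of semigroups \cite{De}.

\begin{lemma}\label{dichotomy}
Let $\lambda\in\Lambda_B$. Then $\lambda=\nu_B(M)$ for an effective $B$-divisor $M$, or $\lambda-\kappa_B=\nu_B(M)$ for a blocked $B$-divisor $M$.
\end{lemma}

\begin{proof}
Let $b$ be the $\epsilon_v$-coordinate of $\lambda$. If $b<0$, any $B$-divisor with value $\lambda-\kappa_B$ has coefficient $b$ at $u$, and so is blocked. Let $b\ge0$. If $u\in J$, take $M=b\Gamma_u$. Otherwise write $\lambda=b\,\nu_B(\Gamma_u)+\sum_j\lambda_j$ with $\lambda_j\in\Lambda_{B_j}$, and put
\[
A_j:=\{a\in\zz:\ \lambda_j+a\epsilon_u=\nu_{B_j}(M_j)\text{ for some effective $B_j$-divisor }M_j\}.
\]
If there are $a_j\in A_j$ with $\sum a_j=0$, the first alternative holds by \eqref{recursion}. Assume that there are none. We show that there are integers $a_j\notin A_j$ with $\sum a_j=1-m$.

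For $m=1$ take $a_1=0$. For $m\ge2$ the vertex $u$ is a node, so $A_j+1\subseteq A_j$ by $(*)$. Each $A_j$ is bounded below, since the $\epsilon_u$-coordinate of $\nu_{B_j}(M_j)$ is a coefficient of $M_j$. If some $A_j$ is empty, choose any $a_i\notin A_i$ for $i\ne j$, and use $a_j$ to adjust the sum. Otherwise $A_j=[\alpha_j,\infty)\cap\zz$ with $\sum\alpha_j\ge1$. Then $\sum(\alpha_j-1)\ge1-m$, so suitable $a_j\le\alpha_j-1$ exist.

By induction there are blocked $B_j$-divisors $M_j$ with $\nu_{B_j}(M_j)=\lambda_j+a_j\epsilon_u-\kappa_{B_j}$. Then $M=b\Gamma_u+\sum M_j$ is blocked. Since $\kappa_B=(m-1)\epsilon_u+\sum\kappa_{B_j}$, we have $\nu_B(M)=\lambda-\kappa_B$.
\end{proof}

A \emph{move} replaces $D+M_{w,B'}$ by $D+M_{w,B''}$, where $D$ is an effective $B$-divisor and $B',B''$ are branches as in $(*)$ at the same node $w$.

\begin{lemma}\label{moves}
Any two effective $B$-divisors $M,M'$ with $\nu_B(M)=\nu_B(M')$ are connected by a sequence of moves.
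\end{lemma}

\begin{proof}
The divisors have the same coefficient $b$ at $u$, which settles the case $u\in J$. Otherwise write $M=b\Gamma_u+\sum M_j$ and $M'=b\Gamma_u+\sum M_j'$. By \eqref{recursion}, $\nu_{B_j}(M_j)-\nu_{B_j}(M_j')=a_j\epsilon_u$ with $\sum a_j=0$. If $m=1$, we are done by induction.

If $m\ge2$, put $D_j:=M_{u,B_j}$. By induction, moves take $M_j$ to $M_j'+a_jD_j$ when $a_j\ge0$, and take $M_j'$ to $M_j+|a_j|D_j$ when $a_j<0$. This turns $M$ and $M'$ into
\[
D+\sum_{a_j>0}a_jD_j\qquad\text{and}\qquad D+\sum_{a_j<0}|a_j|D_j
\]
with the same effective $D$. Since $\sum a_j=0$, these are connected by moves at $u$.
\end{proof}

\begin{thebibliography}{GMMP26}

\bibitem[AM73]{AM} S.~S. Abhyankar and T.~T. Moh, \emph{Newton--Puiseux expansion and generalized Tschirnhausen transformation I, II}, J. Reine Angew. Math. 260 and 261 (1973).

\bibitem[BHPV04]{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

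\bibitem[CDG08]{CDG} A.~Campillo, F.~Delgado and S.~M. Gusein-Zade, \emph{Universal abelian covers of rational surface singularities and multi-index filtrations}, Funct. Anal. Appl. 42 (2008).

\bibitem[CPR02]{CPR1} A.~Campillo, O.~Piltant and A.~Reguera, \emph{Cones of curves and of line bundles on surfaces associated with curves having one place at infinity}, Proc. London Math. Soc. 84 (2002).

\bibitem[CPR05]{CPR2} A.~Campillo, O.~Piltant and A.~Reguera, \emph{Cones of curves and of line bundles ``at infinity''}, J. Algebra 293 (2005).

\bibitem[Del76]{De} C.~Delorme, \emph{Sous-mono\"{\i}des d'intersection compl\`ete de $\mathbb N$}, Ann. Sci. \'Ecole Norm. Sup. 9 (1976).

\bibitem[DGN08]{DGN} F.~Delgado, C.~Galindo and A.~N\'u\~nez, \emph{Generating sequences and Poincar\'e series for a finite set of plane divisorial valuations}, Adv. Math. 219 (2008).

\bibitem[GM05]{GM1} C.~Galindo and F.~Monserrat, \emph{The total coordinate ring of a smooth projective surface}, J. Algebra 284 (2005).

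\bibitem[GM16]{GM2} C.~Galindo and F.~Monserrat, \emph{The cone of curves and the Cox ring of rational surfaces given by divisorial valuations}, Adv. Math. 290 (2016).

\bibitem[GMM24]{GMM} C.~Galindo, F.~Monserrat and C.-J. Moreno-\'Avila, \emph{The cone of curves and the Cox ring of rational surfaces over Hirzebruch surfaces}, arXiv:2401.07281.

\bibitem[GMMP26]{GMMP} C.~Galindo, F.~Monserrat, C.-J. Moreno-\'Avila and E.~P\'erez-Callejo, \emph{Nef divisors of surfaces given by pencils at infinity}, arXiv:2602.15703.

\bibitem[Kee99]{Ke} S.~Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. 149 (1999).

\bibitem[Mil68]{Mi} J.~Milnor, \emph{Singular points of complex hypersurfaces}, Princeton University Press, 1968.

\bibitem[Mon13]{Mo} P.~Mondal, \emph{Mori dream surfaces associated with curves with one place at infinity}, arXiv:1312.2168.

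\bibitem[Nem12]{Ne} A.~N\'emethi, \emph{The cohomology of line bundles of splice-quotient singularities}, Adv. Math. 229 (2012).

\bibitem[Nik00]{Ni} V.~V. Nikulin, \emph{A remark on algebraic surfaces with polyhedral Mori cone}, Nagoya Math. J. 157 (2000).

\bibitem[NW10]{NW} W.~D. Neumann and J.~Wahl, \emph{The End Curve Theorem for normal complex surface singularities}, J. Eur. Math. Soc. 12 (2010).

\bibitem[Oku10]{Ok} T.~Okuma, \emph{Another proof of the end curve theorem for normal surface singularities}, J. Math. Soc. Japan 62 (2010).

\bibitem[Par76]{Pa} A.~N. Parshin, \emph{On the arithmetic of two-dimensional schemes I. Distributions and residues}, Izv. Akad. Nauk SSSR Ser. Mat. 40 (1976).

\bibitem[Tot09]{To} B.~Totaro, \emph{Moving codimension-one subvarieties over finite fields}, Amer. J. Math. 131 (2009).

\bibitem[Yek92]{Ye} A.~Yekutieli, \emph{An explicit construction of the Grothendieck residue complex}, Ast\'erisque 208 (1992).

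\end{thebibliography}

\end{document}
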